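# Multi-Phase Reductions of the $N=2$ Supersymmetric Heavenly Equation and Their Hodograph Solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n$, the $N=2$ supersymmetric heavenly equation in $(2+1)$ dimensions is reduced to pairs of commuting $(1+1)$-dimensional systems with $n$ phases. They are integrated exactly by a hodograph formula in which the fermions enter through a bilinear term. Apart from the bosonic Gibbons–Tsarev system, all the equations to be solved are linear. The resulting class of solutions is invariant under the four supercharges and reproduces any solution to any finite Taylor order. For $n=2$ it gives, at generic points, the general solution of the super-hydrodynamical reduction of Popowicz and Toppan. A closed dispersionless Lax function for that reduction is also presented.

## 1 Introduction

The heavenly equation $u_{xy}=(e^u)_{\tau\tau}$ describes self-dual Einstein metrics with a rotational Killing vector [1]. Its integrability shows itself in an infinite supply of multi-phase solutions. These are governed by a system of Gibbons–Tsarev type [2] and are found with Tsarev's generalized hodograph method [3]; see [4, 5]. The existence of such solutions has become a standard test of dispersionless integrability [6].

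Much less is known in the presence of fermions. Saveliev and Sorba [7] introduced the $N=1$ equation and studied its Cauchy problem. Kadyshevsky and Sorin [8] embedded it in a hierarchy whose Lax representation uses a Poisson superbracket. Popowicz and Toppan [9] derived the $N=2$ equation and showed that one reduction, $x_+=x_-$, is of first order in the fermionic derivatives. They called it super-hydrodynamical and asked for a closed dispersionless Lax operator. Similar reductions were obtained from affine superalgebras in [10], but neither paper integrates them. For other supersymmetric hydrodynamical systems, conserved charges [11] and group-invariant solutions [12] are available. We know of no hodograph solution or multi-phase reduction of the superheavenly equation.

The difficulty is the back-reaction. Fermion bilinears are sources for the bosonic Riemann invariants, which in turn determine the motion of the fermions, so a direct expansion generates terms of every order. We find variables in which the dependence is triangular, and we prove three results.

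* **(a)** Every nondegenerate $n$-phase reduction of the bosonic equation extends to the $N=2$ equation. The extension has explicit hodograph solutions, depending on $2n$ even and $2n$ odd functions of one variable.
* **(b)** At generic points, every solution of the reduction of [9] is a two-phase solution. That reduction is therefore linearized.
* **(c)** Every Taylor polynomial of every solution in $(2+1)$ dimensions belongs to a multi-phase solution.

Section 2 puts the equation in potential form and gives a dispersionless Lax pair. Section 3 introduces the linear system of a reduction. Sections 4, 5 and 6 prove (a), (b) and (c), respectively.

## 2 The $N=2$ superheavenly equation in potential form.

Fields take values in a Grassmann algebra $\Lambda$ with finitely many generators. The *body* of an element is its numerical part, and $J^m$ is the span of the monomials of degree at least $m$. Functions are evaluated on even arguments through their terminating Taylor series. All statements are local and all functions are analytic, real or complex. In Section 5 real $C^\infty$ functions are equally allowed.

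We start from the component form of the equations $D_+D_-\mathcal B=\partial_\tau e^{\overline{\mathcal B}}$, $\overline D_+\overline D_-\overline{\mathcal B}=\partial_\tau e^{\mathcal B}$ of [9]. Set $x_+=2x$, $x_-=2y$, $u=b+\bar b$, and absorb the phases $e^{\pm i\pi/4}$ into $\psi_\pm,\bar\psi_\pm$. Then

$$
\begin{aligned}
&\partial_y\psi_+=(e^{\bar b}\bar\psi_-)_\tau, &&\partial_x\bar\psi_-=(e^{b}\psi_+)_\tau,\\
&\partial_y\bar\psi_+=(e^{b}\psi_-)_\tau, &&\partial_x\psi_-=(e^{\bar b}\bar\psi_+)_\tau,\\
&b_{xy}=(e^ub_\tau+e^{\bar b}\bar\psi_+\bar\psi_-)_\tau,\quad &&\bar b_{xy}=(e^u\bar b_\tau+e^{b}\psi_+\psi_-)_\tau .
\end{aligned}\tag{2.1}
$$

Barred and unbarred fields are independent. Introduce potentials by $u=f_\tau$ and $(\psi_+,\bar\psi_+,\psi_-,\bar\psi_-)=\partial_\tau(\alpha,\bar\alpha,\beta,\bar\beta)$. Their $\tau$-independent parts can be chosen so that (2.1) becomes

$$
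\begin{aligned}
&\alpha_y=e^{\bar b}\bar\beta_\tau,\quad \bar\beta_x=e^{b}\alpha_\tau,\qquad \bar\alpha_y=e^{b}\beta_\tau,\quad \beta_x=e^{\bar b}\bar\alpha_\tau,\\
&b_{xy}=(e^ub_\tau+e^{\bar b}\bar\alpha_\tau\bar\beta_\tau)_\tau,\qquad
f_{xy}=(e^u)_\tau+e^{b}\alpha_\tau\beta_\tau+e^{\bar b}\bar\alpha_\tau\bar\beta_\tau .
\end{aligned}\tag{2.2}
$$

Conversely, (2.2) implies (2.1). We refer to the first line as the two *Dirac pairs*.

The system is invariant under the exchange of barred and unbarred fields, and under the *parity*

$$
x\leftrightarrow y,\qquad (\alpha,\bar\alpha,\beta,\bar\beta)\mapsto(\beta,-\bar\beta,-\alpha,\bar\alpha).\tag{2.3}
$$

Its four supersymmetries are

$$
\begin{aligned}
Q:&\quad \delta\bar b=\epsilon\bar\psi_+,\quad \delta\psi_+=\epsilon b_x,\quad \delta\bar\psi_-=\epsilon(e^{b})_\tau,\\
\bar Q:&\quad \delta b=\epsilon\psi_+,\quad \delta\bar\psi_+=\epsilon\bar b_x,\quad \delta\psi_-=\epsilon(e^{\bar b})_\tau,
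\end{aligned}\tag{2.4}
$$

with the remaining variations zero, and their images under parity.

In the spirit of [8], we use a phase superspace with even coordinates $p,\tau$ and odd coordinates $\xi,\eta$. Put

$$
\begin{aligned}
\mathcal A&=p(1-\eta\bar\psi_+)+f_x+\xi\psi_++\eta\xi\, b_x,\\
\mathcal C&=-p^{-1}\big(e^u+\xi e^{\bar b}\bar\psi_-+\eta\xi\, e^ub_\tau\big)+\eta e^{b}\psi_- .
\end{aligned}\tag{2.5}
$$

The bracket of even functions, with left derivatives, is

$$\{\mathcal A,\mathcal C\}=p(\mathcal A_p\mathcal C_\tau-\mathcal C_p\mathcal A_\tau)+\mathcal C_\eta\mathcal A_\xi-\mathcal A_\eta\mathcal C_\xi .$$

Expanding, we obtain

$$
\begin{aligned}
\mathcal A_y-\mathcal C_x+\{\mathcal A,\mathcal C\}={}&\big[f_{xy}-(e^u)_\tau-e^b\psi_+\psi_--e^{\bar b}\bar\psi_+\bar\psi_-\big]\\
&+\eta\xi\big[b_{xy}-(e^ub_\tau+e^{\bar b}\bar\psi_+\bar\psi_-)_\tau\big]\\
&+\xi\big[\partial_y\psi_+-(e^{\bar b}\bar\psi_-)_\tau\big]+p^{-1}\xi e^{\bar b}\big[\partial_x\bar\psi_--(e^b\psi_+)_\tau\big]\\
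&-p\eta\big[\partial_y\bar\psi_+-(e^b\psi_-)_\tau\big]-\eta e^b\big[\partial_x\psi_--(e^{\bar b}\bar\psi_+)_\tau\big].
\end{aligned}\tag{2.6}
$$

Thus (2.5) is a dispersionless Lax pair for the $N=2$ equation. Rational functions of $p,\xi,\eta$ will also be the main tool in Section 4.

## 3 The linear system of a multi-phase reduction.

Consider functions of $r=(r^1,\dots,r^n)$. A subscript $i$ on $U,B,W,F,G,g,h,\alpha,\beta$, or on their barred and tilded versions, denotes $\partial_i=\partial/\partial r^i$. On other letters it is a label. There is no summation convention, and in this section $i,j,k$ are distinct.

Let $U$ and $p_1,\dots,p_n$ be numerical functions, with $U_i\neq0$ and the $p_i$ nonzero and distinct. Define

$$
\begin{gathered}
\mu_i=\frac{e^U}{p_i},\qquad K_{ij}=\frac{p_j}{p_j-p_i},\qquad q_{ij}=\frac{p_ip_j}{(p_i-p_j)^2},\qquad \Gamma_{ij}=q_{ij}U_j,\\
E_{ij}(h)=h_{ij}-\Gamma_{ij}h_i-\Gamma_{ji}h_j .
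\end{gathered}\tag{3.1}
$$

Note that $K_{ij}+K_{ji}=1$. The bosonic reductions are given by the Gibbons–Tsarev system [4, 5]

$$
\partial_jp_i=p_iK_{ij}U_j,\qquad E_{ij}(U)=0.\tag{3.2}
$$

We supplement it with equations for even functions $B,W$ and odd functions $\alpha,\bar\alpha$. With $\bar B=U-B$, they are

$$E_{ij}(B)=0,\tag{3.3}$$

$$E_{ij}(\alpha)=K_{ij}\bar B_j\alpha_i+K_{ji}\bar B_i\alpha_j,\qquad E_{ij}(\bar\alpha)=K_{ij}B_j\bar\alpha_i+K_{ji}B_i\bar\alpha_j,\tag{3.4}$$

$$E_{ij}(W)=\frac{\alpha_i\bar\alpha_j-\alpha_j\bar\alpha_i}{p_i-p_j}.\tag{3.5}$$

Each equation is linear once the preceding ones have been solved.

For $v=p$ and for $v=\mu$, (3.2) gives $\partial_jv_i=(v_j-v_i)\Gamma_{ij}$. Hence, for any $h$,

$$
\partial_j(v_ih_i)-\partial_i(v_jh_j)=(v_i-v_j)E_{ij}(h).\tag{3.6}
$$

We can therefore define, up to constants, functions $G,\tilde G,g,\tilde g,\bar\beta,\beta$ by

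$$
\begin{gathered}
G_i=p_iU_i,\qquad \tilde G_i=\mu_iU_i,\qquad g_i=p_iB_i,\qquad \tilde g_i=\mu_iB_i,\\
\bar\beta_i=e^{-\bar B}\mu_i\alpha_i=e^B\alpha_i/p_i,\qquad \beta_i=e^{-B}\mu_i\bar\alpha_i=e^{\bar B}\bar\alpha_i/p_i .
\end{gathered}\tag{3.7}
$$

In fact, since $(\mu_i-\mu_j)K_{ij}=\mu_i$, equations (3.4) are *equivalent* to the existence of $\bar\beta$ and $\beta$. From $G_{ij}=(p_i+p_j)q_{ij}U_iU_j$ we get $E_{ij}(G)=0$, and likewise $E_{ij}(\tilde G)=0$. We also have

$$
\begin{aligned}
(p_i-p_j)E_{ij}(\alpha)&=(G-g)_i\,\alpha_j-(G-g)_j\,\alpha_i,\\
(p_i-p_j)E_{ij}(\bar\alpha)&=g_i\bar\alpha_j-g_j\bar\alpha_i,\\
(\mu_i-\mu_j)E_{ij}(W)&=\bar\beta_j\beta_i-\bar\beta_i\beta_j .
\end{aligned}\tag{3.8}
$$

These formulae show that the whole system is invariant under $p_i\leftrightarrow\mu_i$ combined with the substitution (2.3) of the odd functions.

*The system (3.2)–(3.5) is compatible. For each solution of (3.2), the functions $B,\alpha,\bar\alpha,W$ can be prescribed arbitrarily on the $n$ coordinate axes through a base point.*

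We use Darboux's theorem [13]. It concerns first-order systems that prescribe some partial derivatives of each unknown. If the cross-derivative conditions follow from the system, there is a unique local solution when each unknown is given along the directions of its unprescribed derivatives. Here the conditions to be checked are the vanishing of $[\partial_j,\partial_k]p_i$ and of $R_i=[\partial_j,\partial_k]h_i$, for $h=U,B,\alpha,\bar\alpha,W$.

From (3.2) we find $\partial_kK_{ij}=\Gamma_{jk}(K_{ik}-K_{ij})$. Therefore $\partial_k\partial_j\log p_i=q_{jk}U_jU_k(K_{ij}+K_{ik})$, which is symmetric in $j,k$.

For $R_i$, take $v_i=1$, $v_i=p_i$ and $v_i=\mu_i$ in turn. In the last case multiply $v_i$ by $e^{-\bar B}$ if $h=\alpha$, and by $e^{-B}$ if $h=\bar\alpha$. By (3.5)–(3.8), the expression $\partial_j(v_ih_i)-\partial_i(v_jh_j)$ is then either zero or of the form $P_iS_j-P_jS_i$, with $\partial_jP_i$ and $\partial_jS_i$ symmetric. Apply $\partial_k$ and sum cyclically. The latter form contributes zero, so

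$$v_iR_i+v_jR_j+v_kR_k=0.$$

The three choices of $v$ give an invertible multiple of a Vandermonde determinant. Hence $R_i=0$.

## 4 The super-hodograph solution.

Assume that the bodies of the $B_i$ do not vanish, and set

$$
\begin{gathered}
\xi_i=\frac{\bar\alpha_i}{B_i},\qquad \eta_i=\frac{\alpha_i}{p_iB_i},\qquad \kappa_i=B_i\eta_i\xi_i,\qquad \rho_{ij}=B_j(\eta_i-\eta_j)(\xi_i-\xi_j),\\
F=\tau U+xG+y\tilde G+W.
\end{gathered}\tag{4.1}
$$

Parity sends $(\xi_i,\eta_i)$ to $(-e^B\eta_i,\,e^{-B}\xi_i)$. It therefore fixes $\kappa_i$, $\rho_{ij}$ and $F$.

*Suppose that at some point the bodies of all $F_i$ vanish and those of all $F_{ii}$ do not. Then the relations*

$$
\boxed{\;F_i=\frac{\alpha_i\bar\alpha_i}{p_iB_i},\qquad i=1,\dots,n\;}\tag{4.2}
$$

*determine even functions $r^i(x,y,\tau)$. Evaluated on them, $f=F$, $b=B$, $\alpha,\bar\alpha,\beta,\bar\beta$ solve (2.2). Thus*

$$
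b=B(r),\qquad \bar b=\bar B(r)+\sum_i\kappa_ir^i_\tau,\qquad (\psi_+,\bar\psi_+,\psi_-,\bar\psi_-)=\partial_\tau(\alpha,\bar\alpha,\beta,\bar\beta)(r)\tag{4.3}
$$

*is an exact solution of the $N=2$ superheavenly equation. The phases obey the commuting flows*

$$
r^i_x=p_ir^i_\tau\prod_{j\ne i}\big(1+K_{ij}\rho_{ij}r^j_\tau\big),\qquad
r^i_y=\mu_ir^i_\tau\prod_{j\ne i}\big(1+K_{ji}\rho_{ij}r^j_\tau\big).\tag{4.4}
$$

Without fermions, (4.4) is a pair of diagonal hydrodynamical systems and (4.2) is Tsarev's formula in its familiar critical-point form [3, 14].

**The Jacobian.** Write $M_{ij}=\partial_j(F_i-\kappa_i)$. For $j\neq i$, equations (3.2)–(3.4) give

$$
\begin{aligned}
B_i\partial_j\xi_i&=\Gamma_{ji}B_j(\xi_j-\xi_i)+B_iB_j(K_{ij}\xi_i+K_{ji}\xi_j),\\
B_i\partial_j\eta_i&=(\Gamma_{ji}+K_{ij}B_i)B_j(\eta_j-\eta_i).
\end{aligned}
$$

The second line uses $p_jK_{ji}=-p_iK_{ij}$ and $p_j\Gamma_{ji}=p_i(\Gamma_{ji}+K_{ij}U_i)$. It follows that

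$$
\partial_j\kappa_i=\Gamma_{ij}\kappa_i+\Gamma_{ji}B_j(\eta_j\xi_i+\eta_i\xi_j-\eta_i\xi_i)+B_iB_j(K_{ij}\eta_j\xi_i+K_{ji}\eta_i\xi_j).
$$

The last term is the right-hand side of (3.5), which equals $E_{ij}(F)$. On the locus (4.2) we consequently have

$$
M_{ij}=U_iq_{ij}\rho_{ij}\qquad(j\neq i).\tag{4.5}
$$

The body of $M$ is diagonal and invertible, so the implicit function theorem applies. Put $\nu_i=M_{ii}/U_i$. Differentiating (4.2), we see that $Z=r_\tau,\ r_x,\ r_y$ are the unique solutions of

$$
\nu_iZ_i+\sum_{j\ne i}q_{ij}\rho_{ij}Z_j=-1,\quad -p_i,\quad -\mu_i,\tag{4.6}
$$

respectively.

**The flows.** Let $a_i=r^i_\tau$, and let $X_i$ be the right-hand side of the first equation in (4.4). For free odd variables $\xi,\eta$, define

$$
\rho_j=B_j(\eta-\eta_j)(\xi-\xi_j)=\kappa_j+\xi\,\frac{\alpha_j}{p_j}-\eta\,\bar\alpha_j+\eta\xi\,B_j .
$$

This is a Grassmann delta function: $\rho_j^2=0$, and multiplication by $\rho_j$ sets $(\xi,\eta)=(\xi_j,\eta_j)$ in any other factor. Expansion in partial fractions with respect to $p$ gives

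$$
\exp\Big(\sum_j\frac{a_jp_j\rho_j}{p_j-p}\Big)=\prod_j\Big(1+\frac{a_jp_j\rho_j}{p_j-p}\Big)=1+\sum_j\frac{X_j\rho_j}{p_j-p}.\tag{4.7}
$$

Now set $(\xi,\eta)=(\xi_i,\eta_i)$. This removes the terms with $j=i$ and turns $\rho_j$ into $\rho_{ij}$. Multiply by $p$ and apply $p\,\partial_p$ at $p=p_i$. The result is

$$
p_i\prod_{j\neq i}(1+K_{ij}\rho_{ij}a_j)\Big(1+\sum_{j\ne i}q_{ij}\rho_{ij}a_j\Big)=p_i+\sum_{j\ne i}q_{ij}\rho_{ij}X_j .
$$

By (4.6) for $Z=a$, the left-hand side is $-\nu_iX_i$. So $X$ solves (4.6) with right-hand side $-p_i$, and $X=r_x$. Parity gives the formula for $r_y$.

The commutator of the two flows is a polynomial in $r_\tau,r_{\tau\tau}$, with coefficients depending on $r$, and it vanishes on every solution of (4.2). Any numerical values of $r,r_\tau,r_{\tau\tau}$ with all $r^i_\tau\ne0$ are attained by such a solution. Indeed, imposing (4.2) through order $\tau^2$ on the line $x=y=0$ merely fixes, one after another, the free constants $\partial_iW$, $\partial_i^2W$, $\partial_i^3W$ at the base point. The commutator is therefore identically zero.

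**The field equations.** Since $F_i=\kappa_i$, we have $u=f_\tau=U+\sum_j\kappa_ja_j$, which is the formula for $\bar b$ in (4.3). The coefficient of $1/p$ at infinity in (4.7), and its value at $p=0$, give

$$
\sum_j\rho_jr^j_x=\sum_jp_j\rho_ja_j,\qquad 1+\sum_j\frac{\rho_j}{p_j}r^j_x=\exp\sum_j\rho_ja_j .
$$

By (3.7), the exponential equals

$$
e^{u-U}\Big(1+\xi e^{-b}\bar\beta_\tau-\eta\bar\alpha_\tau+\eta\xi\,(b_\tau+e^{-b}\bar\alpha_\tau\bar\beta_\tau)\Big).
$$

Take the coefficients of $1,\xi,\eta\xi$ in the first identity and of $1,\eta,\eta\xi$ in the second:

$$
\begin{aligned}
&\sum_j\kappa_jr^j_x=\sum_jp_j\kappa_ja_j, &&\bar\beta_x=e^b\alpha_\tau, &&b_x=g_\tau,\\
&e^U+\sum_j\mu_j\kappa_jr^j_x=e^u,\quad &&\beta_x=e^{\bar b}\bar\alpha_\tau,\quad &&\tilde g_x=e^ub_\tau+e^{\bar b}\bar\alpha_\tau\bar\beta_\tau .
\end{aligned}\tag{4.8}
$$

These relations and their parity images contain both Dirac pairs. They also contain $b_y=\tilde g_\tau$, which together with the last relation yields the equation for $b$.

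For the equation for $f$, let $\theta_j=p_jF_j$. From (4.8) and its parity image,

$$f_x=G+\sum_j\theta_jr^j_\tau,\qquad e^u=e^U+\sum_j\theta_jr^j_y .$$

In $f_{xy}-(e^u)_\tau$ the second derivatives of $r$ cancel. The explicit dependence of $\theta_j$ on $y$ and $\tau$ contributes $(e^U)_\tau-G_y$, which cancels the derivatives of $G$ and $e^U$. Using (3.6) and (3.5), we are left with

$$
f_{xy}-(e^u)_\tau=\sum_{j,k}(\partial_k\theta_j-\partial_j\theta_k)\,r^j_\tau r^k_y=\alpha_\tau\bar\alpha_y-\alpha_y\bar\alpha_\tau .
$$

By the Dirac pairs this is the last equation of (2.2). Statement (a) is proved.

**Supersymmetry.** *For fixed $U,p_i$ and $B$, the class (4.3) is invariant under the four supersymmetries.*

By (3.7) and (3.8), each of the variations

$$
\begin{aligned}
Q:&\quad \delta\alpha=\epsilon g, &&\delta\bar\beta=\epsilon e^B, &&\delta W=\epsilon\bar\alpha,\\
\bar Q:&\quad \delta\bar\alpha=\epsilon(G-g),\quad &&\delta\beta=\epsilon e^{\bar B},\quad &&\delta W=\epsilon\alpha
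\end{aligned}
$$

preserves (3.4) and (3.5). The first leaves $F_i-\kappa_i$, and hence $r$, unchanged. It reproduces the first line of (2.4) because $g_\tau=b_x$.

The second changes $F_i-\kappa_i$ by $\epsilon p_iU_i\eta_i$. Since $\rho_{ij}\eta_j=\rho_{ij}\eta_i$, (4.6) gives $\delta r^i=\epsilon\eta_ir^i_x$. Using $\eta_i\alpha_i=\eta_i\kappa_i=0$ and (4.8), the total variations are

$$\delta b=\epsilon\alpha_\tau,\quad \delta f=\epsilon\alpha,\quad \delta\bar\alpha=\epsilon(f_x-g),\quad \delta\beta=\epsilon e^{\bar b},\quad \delta\alpha=\delta\bar\beta=0 .$$

This is the second line of (2.4). Parity supplies the other two supersymmetries.

**Lifting from the body.** The following argument will be used twice. Let a solution of (2.2) be given whose body is of the form (4.3), with numerical phases $\mathring r(x,y,\tau)$. On this background assume:

> **(P)** Every solution of $z_{xy}=(e^uz_\tau)_\tau$ is $h(\mathring r)$ for some $h$ with $E_{ij}(h)=0$. Every solution of a Dirac pair is $(\alpha,\bar\beta)(\mathring r)$ or $(\bar\alpha,\beta)(\mathring r)$, where these functions satisfy (3.4) and (3.7) with $B$ replaced by its body.

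*Then the whole solution is of the form (4.3).*

Suppose it has been matched modulo $J^m$, $m\geq1$. The degree-$m$ part of the difference solves the equations linearized about the body. For odd $m$ these are the Dirac pairs. For even $m$ they are

$$\delta f_{xy}=(e^u\delta f_\tau)_\tau,\qquad \delta b_{xy}=(e^u\delta b_\tau+e^ub_\tau\,\delta f_\tau)_\tau .$$

For odd $m$, add the terms supplied by (P) to the axis data of $\alpha,\bar\alpha$ and to the constants in $\beta,\bar\beta$. The functions $W$, $\kappa_i$ and $r$ change only within $J^{m+1}$, so the difference is removed.

For even $m$, first add to $W$ the function $h$ representing $\delta f$. The phases move within $J^m$, but $F_i=\kappa_i\in J^2$, so $f$ changes by $h(\mathring r)$ modulo $J^{m+1}$. The remaining difference in $b$ then solves the wave equation in (P), and is removed by changing the axis data of $B$. This last change affects $W$ and $r$ only within $J^{m+2}$. Both steps affect the fermions only within $J^{m+1}$.

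The induction terminates because $\Lambda$ is finite-dimensional. It applies equally to Taylor polynomials of a fixed order, since the truncated equations (2.2) involve no higher Taylor coefficients.

## 5 General solution of the $(1+1)$-dimensional reduction.

In the reduction of [9] the fields depend only on $t=x+y$ and $\tau$. Take $n=2$, write $(r^1,r^2)=(r,s)$ and $c=r-s$, and choose the solution of (3.2)

$$p_1=\mu_1=c,\qquad p_2=\mu_2=-c,\qquad e^U=c^2,\qquad G=\tilde G=2(r+s).$$

With $V=B-\bar B=2B-U$, the system (3.3)–(3.5) becomes

$$
\begin{aligned}
&2c\,B_{rs}=B_r-B_s,\\
&4\alpha_{rs}+V_s\alpha_r+V_r\alpha_s=0,\qquad 4\bar\alpha_{rs}-V_s\bar\alpha_r-V_r\bar\alpha_s=0,\\
&2c\,W_{rs}=W_r-W_s+\alpha_r\bar\alpha_s-\alpha_s\bar\alpha_r .
\end{aligned}\tag{5.1}
$$

The first and last are Euler–Poisson–Darboux equations. The hodograph relations give the coordinates explicitly:

$$
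\begin{gathered}
t=\tfrac14(\kappa_1+\kappa_2-W_r-W_s),\qquad \tau=\tfrac c4(\kappa_1-\kappa_2-W_r+W_s),\\
\kappa_1=\frac{\alpha_r\bar\alpha_r}{cB_r},\qquad \kappa_2=-\frac{\alpha_s\bar\alpha_s}{cB_s}.
\end{gathered}\tag{5.2}
$$

*Near any point where the bodies of $u_t^2-e^uu_\tau^2$ and $b_t^2-e^ub_\tau^2$ are nonzero, every solution of the reduced $N=2$ equation is given by (4.3), (5.1) and (5.2).*

The first condition is the classical one for the hodograph transformation. Exchanging bars, the second may be imposed on $\bar b$ instead.

To prove the statement we treat the body, for which $f_{tt}=(e^u)_\tau$, and then check (P). Define $r,s=(f_t\pm2e^{u/2})/4$. Then

$$r_t=cr_\tau,\qquad s_t=-cs_\tau,\qquad 16\,r_\tau s_\tau=u_t^2-e^uu_\tau^2\neq0 .$$

So $r,s$ are coordinates, and $dr^i=r^i_\tau(d\tau+p_i\,dt)$. Put $W=f-\tau U-tG$. Since $df=U\,d\tau+G\,dt$, we have $F_r=F_s=0$ on the solution. Differentiating gives

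$$\sum_jF_{ij}\,dr^j=-U_i(d\tau+p_i\,dt).$$

Hence $F_{rs}=0$ and $F_{rr}F_{ss}\ne0$. In particular $E_{12}(W)=E_{12}(F)=0$.

For any function $z=h(r,s)$,

$$\sum_ip_ih_i\,dr^i=z_t\,d\tau+e^uz_\tau\,dt .$$

The wave equation $z_{tt}=(e^uz_\tau)_\tau$ says that this form is closed, which by (3.6) means $E_{12}(h)=0$. In particular the body of $b$ defines a solution $B$ of (3.3). It satisfies $b_t^2-e^ub_\tau^2=-4c^2B_rB_s\,r_\tau s_\tau$, so $B_rB_s\ne0$.

Similarly,

$$\sum_ie^B\frac{\alpha_i}{p_i}\,dr^i=e^{-\bar b}\alpha_t\,d\tau+e^b\alpha_\tau\,dt .$$

The first Dirac pair says that this form is $d\bar\beta$, which is (3.7) and implies (3.4). The second pair is treated in the same way. Thus (P) holds, and the lifting argument proves (b).

As an example, take $B=\log c$, $\alpha=\epsilon r$, $\bar\alpha=\bar\epsilon r$ and $W=-2(r+s)^2-c^2$, with odd constants $\epsilon,\bar\epsilon$. Then $\tau=c^2+\epsilon\bar\epsilon c/4$, and

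$$u=\log\tau,\qquad b=\tfrac12\log\tau-\frac{\epsilon\bar\epsilon}{8\sqrt\tau},\qquad \psi_+=\bar\psi_-=\frac{\epsilon}{4\sqrt\tau},\qquad \bar\psi_+=\psi_-=\frac{\bar\epsilon}{4\sqrt\tau}.$$

By (2.6), the reduced system is also the Lax equation $L_t=\{\mathcal A,L\}$ for $L=\mathcal A-\mathcal C$, that is,

$$
L=p(1-\eta\bar\psi_+)+f_t+\xi\psi_+-\eta e^b\psi_-+\eta\xi\,b_t+p^{-1}\big(e^u+\xi e^{\bar b}\bar\psi_-+\eta\xi\,e^ub_\tau\big).\tag{5.3}
$$

At $\xi=\eta=0$ this is, up to a change of the variable $p$, the square of the bosonic Lax function of [15]. It is a closed supersymmetric Lax function of the kind requested in [9].

We end with the $N=1$ restriction $\bar b=b$, $\bar\psi_\pm=\psi_\pm$. Here $V=0$ and $\kappa_i=0$, and the lifting argument stays within the restricted class. Near a point where the body of $b_t^2-e^{2b}b_\tau^2$ is nonzero, the general solution is

$$e^b=r-s,\qquad \psi_\pm=\partial_\tau\big(\varphi(r)\pm\chi(s)\big),\qquad 2c\,W_{rs}=W_r-W_s+2\varphi'\chi',$$

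with $t,\tau$ given by (5.2). The odd functions $\varphi,\chi$ are arbitrary, so the fermions are free fields in the hodograph plane.

## 6 Completeness of the multi-phase solutions.

We return to $(2+1)$ dimensions.

*Let $\ell\ge2$ and $n\geq2\ell+2$. For every solution of (2.2) and every point, there is an $n$-phase solution with the same Taylor polynomial of order $\ell$ at that point.*

Put the point and the base point $r=0$ at the origin. Until the last step only bodies occur. Choose any solution of (3.2) with $U(0)=u(0)$, and set $\omega_i=\tau+p_i(0)x+\mu_i(0)y$.

Let $H_k$ be the space of homogeneous polynomials of degree $k$ annihilated by $\partial_x\partial_y-e^{u(0)}\partial_\tau^2$. It has dimension $2k+1$ and contains the $\omega_i^k$. The polynomial $(p^2x+p\tau+e^{u(0)}y)^k$ has degree $2k$ in $p$. Its coefficients are linearly independent, having different weights under $x\to\lambda x$, $y\to y/\lambda$. By Vandermonde, any $2k+1$ of the $\omega_i^k$ form a basis of $H_k$. For $k\le\ell$, each $\omega_i^k$ is thus a combination of the others. Hence every element of $H_k$ can be written as $\sum_i\sigma_i\omega_i^k$ with all $\sigma_i\ne0$.

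Choose $W(0)$, $G(0)$, $\tilde G(0)$ to match $f$, $f_x$, $f_y$, and take $W_i(0)=0$. Then $\mathring r^i=a_i\omega_i+\dots$ with $a_i=-U_i(0)/W_{ii}(0)$. The quadratic part of the critical value of $F$ is $\frac12\sum_iU_i(0)a_i\omega_i^2$. The quadratic part of $f$ lies in $H_2$, so it can be matched with all $a_i\neq0$.

Next, the solution of $E_{ij}(h)=0$ with axis data $\sigma_i(r^i)^k$ is $\sum_i\sigma_i(r^i)^k+O(|r|^{k+1})$, since the equation expresses each mixed derivative through derivatives of lower order. Therefore

$$h(\mathring r)=\sum_i\sigma_ia_i^k\omega_i^k+\text{higher-order terms}.\tag{6.1}$$

For $k\ge3$, adding $h$ to $W$ changes the critical value by (6.1), up to terms of order $2k-2>k$. If two solutions of $f_{xy}=(e^{f_\tau})_\tau$ agree below order $k$, their difference at order $k$ lies in $H_k$. We can thus match the body of $f$ through order $\ell$.

The same induction with (6.1), starting from $k=0$, matches any solution of the wave equation in (P) through order $\ell$. It matches in particular the body of $b$, and at $k=1$ we may take all $B_i(0)\ne0$.

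For the first Dirac pair, the lowest-order part of a discrepancy solves the pair with coefficients frozen at the origin. A homogeneous solution of degree $k$ is determined by $\alpha|_{y=0}$ and $\bar\beta|_{x=0}$, so such solutions form a space of dimension at most $2k+2$. The axis data $\sigma_i(r^i)^k$ for $\alpha$ produce the leading terms

$$(\alpha,\bar\beta)=\sum_i\sigma_ia_i^k\,\omega_i^k\,\big(1,\;e^{b(0)}/p_i(0)\big),\qquad k\ge1 .$$

Multiplied by $p_i(0)^{k+1}$, the vectors $\omega_i^k(1,e^{b(0)}/p_i(0))$ are values of a polynomial of degree $2k+1$ in $p$. Its coefficients are again independent by their weights. Any $2k+2$ of these vectors therefore span the space. Constant terms are free, and the second pair is analogous.

Thus (P) holds through order $\ell$, and the lifting argument of Section 4 proves (c).

## 7 Conclusions.

The super-hydrodynamical reduction of [9] is the two-phase member of an infinite family of reductions of the $N=2$ superheavenly equation, all solved by (4.2). Given a solution of the bosonic Gibbons–Tsarev system, one solves linear equations successively for $B$, for the fermions and for $W$. The fermionic back-reaction is confined to the source in (3.5) and the bilinears $\kappa_i$, although the flows (4.4) contain terms of higher degree. For two phases this gives the general solution at generic points. For increasing $n$ it exhausts all finite Taylor expansions, so any differential relation obeyed by all multi-phase solutions is obeyed by every solution.

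The results are local, and Section 6 makes no claim of convergence as $n\to\infty$. It remains to be seen whether a similar hodograph formula exists for the supersymmetric polytropic gas [11], whose Lax description was also left open in [9].
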